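\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem*{icor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{idefn}{Definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\GG{{\mathbb G}}
\newcommand\cI{{\mathcal I}}
\newcommand\cO{{\mathcal O}}
\newcommand\cR{{\mathcal R}}
\newcommand\cW{{\mathcal W}}
\newcommand\AS{{\mathfrak S}}
\newcommand\al{\alpha}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\ep{\epsilon}
\newcommand\s{\sigma}
\newcommand\ssm{\smallsetminus}
\newcommand\ov{\overline}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
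\DeclareMathOperator{\HH}{H}

\begin{document}

\title[A Giambelli formula for arbitrary isometry type]
{A Giambelli formula for Grassmannians of arbitrary isometry type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 14N15; Secondary 05E14, 14M15, 14M27}

\begin{abstract}
Let $V$ be a complex vector space with a nondegenerate symmetric or
skew-symmetric form. The subspaces of $V$ of a given dimension on which
the form has a given rank make up an open subset of a smooth projective
variety $X$. We use raising operators to write the equivariant cohomology
class of every Borel orbit closure in $X$ as an explicit polynomial in
characteristic classes of the tautological bundles. In rank zero, $X$ is an
isotropic Grassmannian, and we recover the Giambelli formula of Buch,
Kresch, and Tamvakis. For skew-symmetric forms we also prove the formula in
equivariant $K$-theory.
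\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Giambelli wrote each Schubert class $\s_\mu$ on the Grassmannian
$\Gr(m,N)$ as a determinant in the Chern classes $c_p$ of the quotient
bundle. For an integer sequence $\beta$ put $c_\beta=\prod_j c_{\beta_j}$,
and let the raising operator $R_{ij}$ add one to $\beta_i$ and subtract one
from $\beta_j$. His formula then reads
\begin{equation}\label{giamA}
\s_\mu=\prod_{i<j}(1-R_{ij})\,c_\mu .
\end{equation}

Now equip $V=\C^N$ with a nondegenerate form which is skew-symmetric
(type C) or symmetric (type B if $N$ is odd, type D if $N$ is even). Put
$n=\lfloor N/2\rfloor$, $[N]=\{1,\dots,N\}$, and $\ov b=N+1-b$. Choose a
basis $e_1,\dots,e_N$ such that $(e_a,e_b)\neq0$ exactly when $b=\ov a$,
and let $F_b$ be the span of $e_1,\dots,e_b$. Let $G$ be $\Sp(V)$ or
$\SO(V)$, let $B\subset G$ be the stabilizer of the flag $F_\bullet$, and
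let $T$ be the diagonal torus. Cohomology has rational coefficients.

For an index set $P=\{p_1<\dots<p_m\}\subset[N]$, let $D=D(P)$ be the set of
pairs $(i,j)$ with $p_i+p_j\leq N$, where $i<j$ in type C and $i\leq j$ in
types B and D. Let $\ell$ be the number of diagonal pairs in $D$, and set
\begin{gather*}
\la_j=N-m+j-p_j-\#\{i \mid (i,j)\in D\},\\
R^D=\prod_{i<j}(1-R_{ij})\prod_{(i,j)\in D,\ i<j}(1+R_{ij})^{-1}.
\end{gather*}
If no sum $p_i+p_j$ equals $N+1$, then $P$ indexes a Schubert variety $X_P$
in the Grassmannian of isotropic $m$-planes. The main theorem of Buch,
Kresch, and Tamvakis \cite{BKT1} states that, in types B and C,
\begin{equation}\label{giamC}
[X_P]=2^{-\ell}R^D c_\la .
\end{equation}
In their notation $\la$ is a $k$-strict partition, with $k=n-m$, and $D$ is
given by the inequalities $\la_i+\la_j>2k+j-i$. The formula has since been
extended to type D \cite{BKT3}, quantum cohomology \cite{BKT2}, equivariant
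cohomology \cite{IM,TW}, more general degeneracy loci \cite{AF}, and
$K$-theory \cite{HIMN,A}. In all of these works the subspace is isotropic.
We remove this hypothesis.

Fix $0\leq r\leq m$ with $2m-r\leq N$, and consider
\[
X=X(m,r)=\{(K,\Sigma)\mid K\subset\Sigma\cap\Sigma^\perp,\ \
\dim\Sigma=m,\ \ \dim\Sigma/K=r\}.
\]
This is a Grassmann bundle over an isotropic Grassmannian, so it is smooth
and projective. The $m$-planes on which the form has rank $r$ are the
points of the open set where $K=\Sigma\cap\Sigma^\perp$ (which is empty if
$r$ is odd in type C). At the two extremes, $X(m,0)$ is the isotropic
Grassmannian and $X(m,m)=\Gr(m,N)$. The group $B$ has finitely many orbits
on $X$, and their closures take the place of the Schubert varieties.

A {\em matching} on a set is a collection of disjoint subsets $\{i,j\}$,
called edges. It need not cover the set. Loops, meaning edges with $i=j$,
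are allowed in types B and D only.

\begin{idefn}\label{symboldef}
A {\em symbol} is a triple $\ga=(P,J,\zeta)$, where $P$ is an index set,
$J=\{j_1<\dots<j_r\}\subset[m]$, and $\zeta$ is a matching on $J$. We
require that $p_i+p_j\geq N+1$ for each edge $\{i,j\}$, and that $\{i,j\}$
is an edge whenever $p_i+p_j=N+1$. A point $(K,\Sigma)$ {\em has symbol}
$\ga$ if $\Sigma$ has a basis $v_1,\dots,v_m$ with
\[
v_j\in F_{p_j}\ssm F_{p_j-1},\qquad K=\langle v_j\mid j\notin J\rangle,
\qquad (v_i,v_j)\neq0\iff\{i,j\}\in\zeta .
\]
We let $X_\ga$ be the closure of the set of these points.
\end{idefn}

The $X_\ga$ are exactly the $B$-orbit closures (Proposition \ref{orbits}).
To describe their classes, identify $J$ with $[r]$, and let $M_\zeta$ be
the closure of the orbit, under upper triangular congruence, of a
(skew-)symmetric $r\times r$ matrix whose nonzero entries are given by
$\zeta$. Let $\AS_\zeta(y_1,\dots,y_r)$ be its equivariant class, where the
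entry $(i,j)$ has weight $y_i+y_j$. This is an involution Schubert
polynomial of Wyser and Yong \cite{WY}, and it is known explicitly.
Complete $\zeta$ to an involution by joining its unmatched points, in order,
to $r+1,r+2,\dots$. By \cite[\S1]{HMP}, in type C we have
\[
\AS_\zeta=\sum_E\prod_{(i,j)\in E}(y_i+y_j),
\]
summed over the fixed-point-free involution pipe dreams $E$ of this
involution. In types B and D one sums over involution pipe dreams, halves
the diagonal factors, and multiplies by $2$ for each $2$-cycle.

\begin{idefn}\label{psidef}
For a symbol $\ga$ and variables $z_1,\dots,z_m$, define the polynomial
\[
\psi_\ga(z\,;y)=\sum_{w\in S_r}w\left(
\frac{\AS_\zeta(y)\,\prod_{l=1}^r\prod_{i<j_l}(z_i-y_l)}
{\prod_{l<l'}(y_l-y_{l'})}\right),
\]
where $w$ permutes the variables $y$.
\end{idefn}

We regard $y_1,\dots,y_r$ as the Chern roots of $(\Sigma/K)^*$. The
equivariant special classes are $c^j_p=c^T_p(V-\Sigma-F_{p_j})$, and from
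now on $c_\beta=\prod_jc^j_{\beta_j}$. The variable $z_j$ acts on the index
$\beta$ by adding one to $\beta_j$, so that $R_{ij}=z_i/z_j$.

\begin{thm}\label{mainthm}
In types B and C, for every symbol $\ga=(P,J,\zeta)$ we have
\[
[X_\ga]=2^{-\ell}\,R^D\,\psi_\ga\,c_\la
\]
in the equivariant cohomology ring $\HH^*_T(X(m,r))$.
\end{thm}

When $r=0$ we have $\psi_\ga=1$, and the theorem is the equivariant form of
(\ref{giamC}). For an example with $r>0$, take $X(3,2)$ in type C with
$N=6$, and let $P=\{2,3,6\}$, $J=\{1,3\}$, and $\zeta=\{\{1,3\}\}$. Then
$X_\ga$ is the proper transform of the locus
$\{\dim\Sigma\cap F_3\geq2\}$ under the birational map $X\to\Gr(3,6)$. We
find $\la=(2,1,0)$ and $\psi_\ga=z_1+z_2-u$, where $u=y_1+y_2$. In ordinary
cohomology,
\[
[X_\ga]=\frac{1-R_{12}}{1+R_{12}}\,(c_{31}+c_{22}-u\,c_{21})
=c_2^2-c_3c_1-u\,(c_2c_1-2c_3).
\]
When $r=m$ the denominators cancel.

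\begin{icor}
In types B and C, the class of any $B$-orbit closure in $\Gr(m,N)$ is
\[
[X_\ga]=\prod_{i<j}(1-R_{ij})\,
\frac{\AS_\zeta(z)}{\prod_{(i,j)\in D}(z_i+z_j)}\,c_\mu,
\qquad \mu_j=N-m+j-p_j .
\]
The fraction is a polynomial in $z$.
\end{icor}

For the dense $B$-orbit of a Schubert cell the fraction equals $1$, and we
obtain (\ref{giamA}). Thus Theorem \ref{mainthm} contains both
(\ref{giamA}) and (\ref{giamC}).

Type D needs two corrections. First, as in \cite{BKT3}, an Euler class
enters, and $2^{-\ell}R^D\psi\,c_\la$ is replaced by a polynomial
$H(P,\psi)$. Second, one must separate the two families of maximal isotropic
subspaces in each quotient $F_b^\perp/F_b$ in which $\Sigma$ induces such a
subspace. This gives an alternating sum, whose terms are defined in
\S\ref{Ddefs}.

\begin{thm}\label{Dthm}
In type D, for every symbol $\ga=(P,J,\zeta)$ we have
\[
[X_\ga]=\sum_{A\subset M(\ga)}(-1)^{|A|}\,H(P_A,\nabla_A\psi_\ga)
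\]
in $\HH^*_T(X(m,r))$.
\end{thm}

In the symplectic case the formula lifts to $K$-theory. There the first
Chern class of a line bundle $\mathcal L$ is $1-[\mathcal L^*]$, and we
write $a\oplus b=a+b-ab$ and $a\ominus b=(a-b)/(1-b)$. In both theories,
let $x_1,\dots,x_m$ be the Chern roots of $\Sigma^*$, and let
$t_b=c_1^T((\C e_b)^*)$. Define $\psi^K_\ga$ as in Definition \ref{psidef},
with $\ominus$ in place of subtraction and with the class of
$\cO_{M_\zeta}$ in place of $\AS_\zeta$. This class is a symplectic
Grothendieck polynomial \cite{WY,MP1}. Let $\Res$ denote $(2\pi i)^{-m}$
times the integral over the circles $|z_j|=3^{j-m-1}$, with $t$, $x$, and
$y$ close to zero.

\begin{thm}\label{Kthm}
In type C, for every symbol $\ga$ we have
\[
[\cO_{X_\ga}]=\Res\left(\psi^K_\ga\,
\frac{\prod_{i<j}(z_j\ominus z_i)}{\prod_{(i,j)\in D}(z_i\oplus z_j)}
\prod_{j=1}^m\frac{\prod_{b>p_j}(z_j\ominus t_b)}
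{(1-z_j)\prod_{i=1}^m(z_j\ominus x_i)}\right).
\]
The right hand side is a power series in $t$, $x$, $y$, and is evaluated in
the completion of $K_T(X)$ at the augmentation ideal of $T$.
\end{thm}

The ring $K_T(X)$ embeds in this completion. The case $r=0$ of Theorem
\ref{Kthm} is the one treated in \cite{HIMN}. We do not obtain a
$K$-theoretic formula in the orthogonal types, where the $X_\ga$ need not
be normal.

The proofs have two steps. We first compute the class of $X_\ga$ in a
two-step flag variety of type A, where there are no denominators, by
induction with divided differences. We then divide by the class of $X$,
using an iterated residue. When $r>0$ the residue has poles that do not
occur for isotropic subspaces, and $\psi_\ga$ is chosen so that it vanishes
at all of them. Formula (\ref{giamC}) is not used.

Several ingredients come from earlier work. That $G$ acts spherically on
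Grassmannians is well known (see \cite{AP}), and our symbols are analogous
to Smirnov's description of the Borel orbits in a product of two
Grassmannians \cite{Sm}. Induction by divided differences is the method of
\cite{IM,TW} for Schubert classes and of \cite{B2,W,WY} for orbit closures.
The link between Kempf--Laksov towers and raising operators is due to
Kazarian \cite{Ka}; see also \cite{AF,DP}. The orbits of nondegenerate
subspaces correspond to orbits of a symmetric subgroup on $G/B$. Their
classes were computed recursively in \cite{W}. Marberg and Pawlowski
\cite{MP2} recently gave closed formulas for the noncrossing ones by
comparing them with Schubert varieties of type A, and such varieties also
start our induction.

Section \ref{prelims} classifies the orbits, and \S\ref{twostep} contains
the residue computation. The induction is set up in \S\ref{rule} and
completed for types B and C in \S\ref{mainpf}. Theorems \ref{Dthm} and
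\ref{Kthm} are proved in \S\ref{typeD} and \S\ref{Ksec}.

\section{Preliminary Results}\label{prelims}

\subsection{}
Let $L$ be the space of bilinear forms on $\C^m$ with the same symmetry as
the form on $V$. Let $\ep_1,\dots,\ep_m$ be the standard basis, and let
$B_m\subset\GL_m$ be the stabilizer of the standard flag $\C^\bullet$. For a
matching $\zeta$, define $\al_\zeta\in L$ by letting
$\al_\zeta(\ep_i,\ep_j)$, for $i\leq j$, be $1$ if $\{i,j\}\in\zeta$ and $0$
otherwise. It is well known, and follows by Gram--Schmidt elimination, that
each $B_m$-orbit in $L$ contains exactly one $\al_\zeta$. The matching is
determined by the ranks of the form on the products $\C^i\times\C^j$.

Put $\GG=\Gr(m-r,m)$, and consider the vector bundle
\[
\cW=\{(K,\al)\in\GG\times L\mid K\subset\ker\al\}
\]
over $\GG$. Each $K\in\GG$ is conjugate under $B_m$ to a unique
$K_J=\langle\ep_j\mid j\notin J\rangle$, and the stabilizer of $K_J$ induces
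a full Borel subgroup on $\C^m/K_J$. Hence the $B_m$-orbits in $\cW$ are
represented by the points $(K_J,\al_\zeta)$, with $\zeta$ a matching on $J$.
We call $(J,\zeta)$ the {\em type} of the points in such an orbit, and write
$W(J,\zeta)$ or $W_\ga$ for its closure.

Let $L_P\subset L$ be the subspace where $\al(\ep_i,\ep_j)=0$ for
$p_i+p_j\leq N$. Let $L_P^\circ\subset L_P$ be the open set where
$\al(\ep_i,\ep_j)\neq0$ for $p_i+p_j=N+1$. Both are $B_m$-stable, and
$(P,J,\zeta)$ is a symbol if and only if $\al_\zeta\in L_P^\circ$. A
{\em $P$-frame} is a sequence of vectors $v_j\in F_{p_j}\ssm F_{p_j-1}$.

\begin{lemma}\label{witt}
The Gram matrices of $P$-frames are exactly the elements of $L_P^\circ$. Two
$P$-frames with the same Gram matrix differ by an isometry of $V$ that
preserves $F_\bullet$.
\end{lemma}

\begin{proof}
The Gram matrix of a $P$-frame clearly lies in $L_P^\circ$. Let $b\notin P$.
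We claim that a vector $v\in F_b\ssm F_{b-1}$ can be added to the frame so
as to realize any extension of its Gram matrix to an element of
$L^\circ_{P\cup\{b\}}$.

The functional $(\,\cdot\,,v_j)$ vanishes on $e_a$ for $a<\ov{p_j}$, but not
for $a=\ov{p_j}$. By triangularity, a vector $v\in F_b$ may be given
arbitrary products $(v,v_j)$ for $\ov{p_j}\leq b$, together with arbitrary
$e_a$-coordinates for those $a\leq b$ with $\ov a\notin P$. If
$\ov b\in P$, the prescribed nonzero product forces $v\notin F_{b-1}$.
Otherwise we choose a nonzero $e_b$-coordinate.

For a symmetric form we must also prescribe $(v,v)$. It is zero if
$b<\ov b$. If $b=\ov b$, it is a fixed nonzero multiple of the square of the
$e_b$-coordinate, which is free. If $b>\ov b$, then since $b\notin P$ there
is a vector $v'\in F_{\ov b}\ssm F_{\ov b-1}$ orthogonal to all the $v_j$.
It satisfies $(v',v')=0$ and $(v,v')\neq0$, so adding a multiple of $v'$ to
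$v$ gives $(v,v)$ any value. This proves the claim.

Starting from the empty frame gives the first assertion. For the second,
extend the two frames to $[N]$-frames with equal Gram matrices, and map one
basis to the other.
\end{proof}

\begin{prop}\label{orbits}
Every point of $X$ has a unique symbol, and the points with a given symbol
form one $B$-orbit.
\end{prop}

\begin{proof}
The set $P$ records the jumps of $\dim\Sigma\cap F_b$. A $P$-frame spanning
$\Sigma$ is unique up to $B_m$, and it identifies $K$ and the form on
$\Sigma$ with a point of $\cW$. The type of this point is $(J,\zeta)$. Now
apply Lemma \ref{witt}, noting that an isometry which preserves $F_\bullet$
lies in $\pm B$.
\end{proof}

\subsection{}
Let $\cR=\HH^*_{B_m}(\GG)=\HH^*_{B_m}(\cW)$. A polynomial in $z$ and $y$ that
is symmetric in $y$ defines an element of $\cR$: we let
$z_j=c_1((\C^j/\C^{j-1})^*)$, and let $y$ be the Chern roots of
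$(\C^m/K)^*$.

\begin{lemma}\label{classW}
We have $[W_\ga]=\psi_\ga$ in $\cR$.
\end{lemma}

\begin{proof}
Consider the chains $K=K_0\subset K_1\subset\dots\subset K_r=\C^m$, with
steps of dimension one, such that $K_{l-1}\supset\C^{j_l-1}$ for all $l$.
Choosing $K_{r-1},K_{r-2},\dots$ in turn exhibits them as a tower $Y$ of
projective bundles. At each stage the condition is the vanishing of the map
$\C^{j_l-1}\to K_l/K_{l-1}$. So the class of $Y$ in the variety of all
chains is $\prod_l\prod_{i<j_l}(z_i-y_l)$, where
$y_l=c_1((K_l/K_{l-1})^*)$.

The forms on $\C^m/K$ which lie in $M_\zeta$ relative to the flag
$K_\bullet/K$ make up a locally trivial fibration over $Y$, with class
$\AS_\zeta(y)$. A general point of $Y$ has $K\in B_mK_J$ and
$K_l=K+\C^{j_l}$, so this fibration maps birationally onto $W_\ga$. The
push-forward along the bundle of flags in $\C^m/K$ is the symmetrization in
Definition \ref{psidef}.
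\end{proof}

\subsection{}\label{sweep}
Let $1\leq c\leq n$, with $c<n$ in type D. The isotropic flags which agree
with $F_\bullet$ except in dimensions $c$ and $N-c$ form a projective line
$G_c/B$, which we call the {\em $c$-th pencil}. The corresponding reflection
$s_c$ acts on the $T$-equivariant cohomology of any smooth $G$-variety. It
fixes all $G$-equivariant classes. On the classes $t_b=-t_{\ov b}$, it
exchanges $t_c$ and $t_{c+1}$ if $c<n$, and changes the sign of $t_n$ if
$c=n$. Set
\[
\delta_c=\frac{1-s_c}{t_c-t_{c+1}} .
\]
For a $B$-stable subvariety $Y$, the class $\delta_c[Y]$ is the push-forward
of the fundamental class of $G_c\times^BY$ (see \cite[\S6]{B1}; this is the
localization formula on $G_c/B$).

We use this as follows. Suppose that a point of $X$ has symbol $\ga$
relative to all but finitely many flags of the pencil, and symbol $\ga^-$
relative to exactly $d\geq1$ of them. Then $G_c\times^BX_{\ga^-}$ maps onto
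$X_\ga$ with degree $d$, and so $\delta_c[X_{\ga^-}]=d\,[X_\ga]$.

The same remarks apply to the action of $\GL_m$ on $\cW$. The $j$-th pencil
is parametrized by the lines in $\C^{j+1}/\C^{j-1}$, and the operator on
$\cR$ is the usual divided difference $\partial_j$ in $z_j$ and $z_{j+1}$.

\begin{lemma}\label{pencil}
Suppose that $\{i,j\}\in\zeta$ with $i\neq j+1$, and that $j+1$ is either
unmatched or matched with some $h>i$. Consider the type of
$(K_J,\al_\zeta)$ along the $j$-th pencil.

\smallskip\noindent{\em(a)} Suppose that $j$ and $j+1$ do not both carry
loops. Then the type is $(J,\zeta)$ except at the line $\C\ep_{j+1}$, where
$j$ and $j+1$ are interchanged.

\smallskip\noindent{\em(b)} If both carry loops, the type is $(J,\zeta)$
except at the two isotropic lines, where the two loops are replaced by the
edge $\{j,j+1\}$.
\end{lemma}

\begin{proof}
(a) Write $\al=\al_\zeta$. The endomorphism
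$\nu(v)=\al(\ep_i,v)\,\ep_{j+1}-\al(v,\ep_{j+1})\,\ep_i$ satisfies
$\al(\nu v,v')+\al(v,\nu v')=0$. It sends $\ep_j$ to $\pm\ep_{j+1}$, sends
$\ep_h$ to $\pm\ep_i$ if $h$ exists, and kills the other basis vectors. The
group $\exp(\C\nu)$ therefore fixes $(K_J,\al)$ and preserves $\C^k$ for
$k\neq j$. It is transitive on the lines other than $\C\ep_{j+1}$.

(b) The orthogonal group of the plane $\langle\ep_j,\ep_{j+1}\rangle$ fixes
$(K_J,\al_\zeta)$, and is transitive on the nonisotropic lines. For an
isotropic line, use a basis of the plane consisting of isotropic vectors.
\end{proof}

We say that the exceptional type $(J^-,\zeta^-)$ is obtained by
{\em lowering at $j$}. Thus
\begin{equation}\label{lower}
\partial_j[W(J^-,\zeta^-)]=d\,[W(J,\zeta)],
\end{equation}
where $d=1$ in case (a) and $d=2$ in case (b).

\section{From $X(m,r)$ to a Two-Step Flag Variety}\label{twostep}

\subsection{}
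Let $\F$ be the variety of all pairs $K\subset\Sigma\subset V$ of dimensions
$m-r$ and $m$, and let $\iota:X\to\F$ be the inclusion. Let $\pi$ be the
projection to $\F$ from the bundle of complete flags $\Sigma_\bullet$ in
$\Sigma$. An element of $\cR$ gives a $G$-equivariant class on this bundle,
with $z_j=c_1((\Sigma_j/\Sigma_{j-1})^*)$.

Let $\kappa\in\cR$ be the Euler class of the quotient bundle $L/\cW$ on
$\GG$. It is $\GL_m$-equivariant, so it commutes with each $\partial_j$ and
defines a class on $\F$. The subvariety $X$ is the transverse zero locus of
a section of the corresponding bundle on $\F$. Hence $\iota^*\iota_*$ is
multiplication by $\kappa$.

The $T$-fixed points of $X$ are pairs of coordinate subspaces, and a class
in $\HH^*_T(X)$ is determined by its restrictions to them. At such a point,
$\kappa$ is a product of weights $t_q+t_{q'}$ with $e_q\in K$ and
$e_{q'}\in\Sigma$. These are nonzero because $K\perp\Sigma$. So $\kappa$ is
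not a zero divisor in $\HH^*_T(X)$.

The definition of $D(P)$ makes sense for any weakly increasing sequence
$P$. Set
\[
f_j(z)=\prod_{b>p_j}(z-t_b),\qquad f_P=\prod_{j=1}^mf_j(z_j),\qquad
g_P=\prod_{(i,j)\in D(P)}(z_i+z_j).
\]
The ring $\cR$ is free over the polynomial ring in $z$, so $g_P$ is not a
zero divisor in it. For any $\psi\in\cR$ such that $g_P$ divides
$\kappa\psi$, we define
\[
\Phi(P,\psi)=\pi_*\left(f_P\cdot\frac{\kappa\psi}{g_P}\right)\in\HH^*_T(\F).
\]

\begin{defn}
A polynomial $\psi(z\,;y)$, symmetric in $y$, is {\em $P$-admissible} if

\smallskip\noindent(1) $g_P$ divides $\kappa\psi$ in $\cR$; and

\smallskip\noindent(2) for each $(i,j)\in D(P)$, the polynomial $\psi$
vanishes whenever $z_i=y_l$, $z_j=y_{l'}$, and $y_l+y_{l'}=0$. Here
$l\neq l'$ if $i\neq j$, and $l=l'$ if $i=j$.
\end{defn}

\begin{lemma}\label{admissible}
For any symbol $\ga=(P,J,\zeta)$, the polynomial $\psi_\ga$ is
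$P$-admissible.
\end{lemma}

\begin{proof}
The class of $W_\ga$ in $\GG\times L$ is $\kappa\psi_\ga$. Since
$W_\ga\subset\GG\times L_P$, it is divisible by the Euler class $g_P$ of
$L/L_P$.

For (2), take a general point of the locus in question, so that the $y$'s
are distinct. Consider the term of $\psi_\ga$ indexed by $w$, and let
$w(a)=l$ and $w(a')=l'$. The double product in this term vanishes unless
$j_a\leq i$ and $j_{a'}\leq j$. In that case $p_{j_a}+p_{j_{a'}}\leq N$, so
the entry $(a,a')$ vanishes on $M_\zeta$. Then $y_a+y_{a'}$ divides
$\AS_\zeta$, and the term is again zero.
\end{proof}

\subsection{}
We now compare $\Phi$ with the raising operator formula.

\begin{prop}\label{residue}
In types B and C, if $P$ is an index set and $\psi$ is $P$-admissible, then
$\iota^*\Phi(P,\psi)=\kappa\cdot2^{-\ell}R^D\psi\,c_\la$.
\end{prop}

\begin{proof}
Restrict to a fixed point with $\Sigma=\langle e_q\mid q\in Q\rangle$. By
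localization, $\Phi(P,\psi)$ is a sum over the orderings $u$ of $Q$, with
$z_j=t_{u_j}$. The factor $f_P$ vanishes unless $u_j\leq p_j$ for all $j$,
and in that case $g_P\neq0$. So $\Phi(P,\psi)$ restricts to $\kappa$ times
\begin{equation}\label{fixed}
\sum_{u\,:\,u_j\leq p_j}\
\frac{\psi\,f_P}{g_P\prod_{i<j}(z_i-z_j)}\,\bigg|_{z_j=t_{u_j}} .
\end{equation}

Put $s(z)=\prod_i(z-x_i)$ and
\begin{equation}\label{integrand}
\cI=\psi\,\frac{\prod_{i<j}(z_j-z_i)}{g_P}\prod_{j=1}^m\frac{f_j(z_j)}{s(z_j)} .
\end{equation}
On the contour that defines $\Res$ we have the expansions
\[
\frac{f_j(z_j)}{s(z_j)}=\sum_{p\geq0}c^j_p\,z_j^{N-m-p_j-p},\qquad
\frac{\prod_{i<j}(z_j-z_i)}{g_P}
=2^{-\ell}R^D\prod_jz_j^{\,j-1-\#\{i\,\mid\,(i,j)\in D\}} .
\]
Therefore $\Res\cI=2^{-\ell}R^D\psi\,c_\la$. It remains to show that
$\Res\cI$ equals (\ref{fixed}) at the fixed point. We may take
$t_1,\dots,t_n$ to be small general complex numbers.

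Integrate in the order $z_1,z_2,\dots$. Suppose that we have taken residues
at $z_i=t_{u_i}$ for $i<j$, where the $u_i\in Q$ are distinct and
$u_i\leq p_i$. The factors $z_j-z_i$ cancel the corresponding factors of
$s(z_j)$. The poles at $z_j=-z_h$ for $h>j$ lie outside the circle of
integration. If $i<j$ and $(i,j)\in D$, then $\ov{u_i}>p_j$, so the
denominator $z_j+z_i=z_j-t_{\ov{u_i}}$ cancels a factor of $f_j$. If
$(j,j)\in D$, we are in type B with $p_j\leq n$, and the denominator $2z_j$
cancels the factor $z_j-t_{n+1}=z_j$. The cancelled factors are distinct.

Thus all poles inside the circle are simple, and they lie at points $t_q$
with $q\in Q\ssm\{u_1,\dots,u_{j-1}\}$. If $q>p_j$, there is a pole only
when the factor $z_j-t_q$ of $f_j$ was cancelled. This means that either
$q=\ov{u_i}$ with $(i,j)\in D$, or $q=n+1$ with $(j,j)\in D$. In both cases
$e_q$ and $e_{\ov q}$ lie in $\Sigma$, so neither lies in $K$. Hence $t_q$
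and $t_{\ov q}$ are among the $y$'s. By condition (2), the residue vanishes
identically in the remaining variables.

Only the poles with $q\leq p_j$ are left, so the argument continues with
$z_{j+1}$. The resulting iterated residues are the terms of (\ref{fixed}).
\end{proof}

Write $\xi_\ga=\iota_*[X_\ga]$ and $\Phi_\ga=\Phi(P,\psi_\ga)$. By Lemma
\ref{admissible} and Proposition \ref{residue}, Theorem \ref{mainthm} will
follow once we show that, in types B and C,
\begin{equation}\label{ambient}
\xi_\ga=\Phi_\ga .
\end{equation}

\section{The Reduction Rule}\label{rule}

\subsection{}
This section applies to all three types. We first compute the action of
$\delta_c$ on the classes $\Phi(P,\psi)$.

\begin{lemma}\label{algebra}
Let $P$ be an index set, and suppose that $g_P$ divides $\kappa\psi$.

\smallskip\noindent{\em(a)} Let $c<n$, or let $c=n$ in type C. Suppose that
$P$ meets $\{c,N-c\}$, and obtain $P'$ by adding one to each entry in this
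set. Then $\delta_c\Phi(P,\psi)=\Phi(P',\psi)$.

\smallskip\noindent{\em(b)} In type B, suppose that $P\cap\{n,n+1,n+2\}$ is
one of $\{n+1\}$, $\{n\}$, $\{n,n+2\}$, $\{n,n+1\}$, and obtain $P'$ by
replacing these entries with $n+2$. Then $\delta_n\Phi(P,\psi)$ equals
$2\,\Phi(P',\psi)$ in the first case, and $\Phi(P',\psi)$ in the other
three.

\smallskip\noindent{\em(c)} If $p'_j=p'_{j+1}$ in {\em(a)} or {\em(b)}, and
$P''$ is obtained from $P'$ by subtracting one from $p'_j$, then
$\Phi(P',\psi)=\Phi(P'',\partial_j\psi)$.
\end{lemma}

\begin{proof}
The operator $\delta_c$ acts only on the variables $t$ in $f_P$, and $f_{P'}$
is invariant under $s_c$.

(a) If one entry $p_i$ changes, then $g_P=g_{P'}$ and
$f_P=(z_i-t_{p_i+1})f_{P'}$. The operator $\delta_c$ sends this linear
factor to $1$. If $p_i=c$ and $p_j=N-c$ both change, then
$g_P=(z_i+z_j)\,g_{P'}$, and we use
\begin{equation}\label{quadric}
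\delta_c\big((z_i-t_{c+1})(z_j-t_{\ov c})\big)=z_i+z_j .
\end{equation}

(b) Let $p_i$ be the first entry in $\{n,n+1,n+2\}$. In the four cases, the
quotient of $f_P/g_P$ by $f_{P'}/g_{P'}$ is
\[
z_i+t_n,\qquad\frac{z_i+t_n}2,\qquad\frac{z_i+t_n}2,\qquad
\frac{(z_i+t_n)(z_{i+1}+t_n)}{2(z_i+z_{i+1})} .
\]
The operator $\delta_n=(1-s_n)/t_n$ sends these to $2,1,1,1$.

(c) Let $p=p'_j$. Then $\ov p$ is not an entry of $P'$, and $p\neq n+1$.
Hence $g_{P''}=g_{P'}$, while $f_{P''}=(z_j-t_p)f_{P'}$. Both $f_{P'}$ and
$g_{P'}$ are symmetric in $z_j$ and $z_{j+1}$, and $\partial_j(z_j-t_p)=1$.
So the two classes to which $\pi_*$ is applied have the same image under
$\partial_j$. Since $\pi_*$ factors through $\partial_j$, the claim follows.
\end{proof}

\subsection{}
We encode $P$ by a word $w_1\cdots w_n$. The letter $w_b$ is $0$, $+$, $-$,
or $*$ according as $P\cap\{b,\ov b\}$ is $\emptyset$, $\{b\}$,
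$\{\ov b\}$, or $\{b,\ov b\}$. In type B the word does not record whether
$n+1\in P$, and this is left unchanged unless we say otherwise. Each of the
following rules takes a symbol $\ga$ and produces an integer $c$ and a new
symbol $\ga^-$.

\medskip
\begin{center}{\bf Reduction Rule}\end{center}
\smallskip

For $c<n$, the letters $w_cw_{c+1}$ may be changed as follows.

\smallskip\noindent{\bf(i)} Replace ${0}{+}$ by ${+}{0}$, or replace
${-}{0}$ by ${0}{-}$.

\smallskip\noindent{\bf(ii)} Replace ${-}{+}$ by ${*}{0}$ if
$\{i,j\}\in\zeta$, and by ${+}{-}$ otherwise. Here $p_i=c+1$ and
$p_j=\ov c$.

\smallskip\noindent{\bf(iii)} Replace ${*}{+}$ by ${+}{*}$, or replace
${-}{*}$ by ${*}{-}$, and lower $(J,\zeta)$ at $j$. Here $p_j=c$ in the first
case and $p_j=N-c$ in the second.

\smallskip
The remaining rules apply when $w_n$ is $-$. We take $c=n$ in
{\bf(iv)}--{\bf(vi)}, and $c=n-1$ in {\bf(vii)}.

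\smallskip\noindent{\bf(iv)} In type C, replace the entry $n+1$ by $n$.

\smallskip\noindent{\bf(v)} In type B, if $n+1\notin P$ and $p_j=n+2$,
replace $p_j$ by $n+1$ if $j$ carries a loop, and by $n$ otherwise.

\smallskip\noindent{\bf(vi)} In type B, if $(p_j,p_{j+1})=(n+1,n+2)$, replace
this pair by $(n,n+2)$ if $j+1$ carries a loop, and by $(n,n+1)$ otherwise.
Lower $(J,\zeta)$ at $j$.

\smallskip\noindent{\bf(vii)} In type D, if $w_{n-1}$ is also $-$, and the
index $j$ with $p_j=n+1$ carries a loop, keep $P$ and lower $(J,\zeta)$ at
$j$.

\medskip
The hypothesis of Lemma \ref{pencil} holds wherever we lower. In {\bf(iii)}
and {\bf(vi)}, the index $j$ is matched with the $i$ for which
$p_i=\ov{p_j}$. A partner $h$ of $j+1$ has $p_h\geq p_i-1$, and
$p_i-1\notin P$, so $h>i$. In {\bf(vii)} we have $i=j$. A partner $h$ of
$j+1$ has $p_h\geq n-1$, and $n-1,n\notin P$, so again $h>i$.

\begin{prop}\label{step}
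In each case of the Reduction Rule, $\ga^-$ is a symbol, and there is
$d\in\{1,2\}$ such that
\[
\delta_c\,\xi_{\ga^-}=d\,\xi_\ga\qquad\text{and}\qquad
\delta_c\,\Phi_{\ga^-}=d\,\Phi_\ga .
\]
\end{prop}

\begin{proof}
If the rule lowers $(J,\zeta)$, let $d$ be as in (\ref{lower}). Let $d=2$ in
{\bf(v)} when $j$ carries a loop, and let $d=1$ in the remaining cases. We
take a point $(K,\Sigma)$ with symbol $\ga$ and a basis $v_1,\dots,v_m$ as in
Definition \ref{symboldef}, and follow its symbol along the $c$-th pencil.
We will find the symbol $\ga$ at almost all flags and $\ga^-$ at exactly $d$
flags. This shows that $\ga^-$ is a symbol, and gives the first identity by
\S\ref{sweep}. The second identity then follows from Lemma \ref{algebra},
Lemma \ref{classW}, and (\ref{lower}).

Suppose first that $c<n$. Let $E=F_{c+1}/F_{c-1}$, and identify
$F_{c-1}^\perp/F_{c+1}^\perp$ with $E^*$. A flag in the pencil is given by a
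line $\Lambda\subset E$ and its annihilator $\Lambda^\perp\subset E^*$. Let
$S\subset E$ and $S'\subset E^*$ be the subspaces induced by $\Sigma$.

In {\bf(i)} and {\bf(ii)}, both $S$ and $S'$ have dimension at most one. The
flag induced on $\Sigma$ is then independent of $\Lambda$, and so is
$(J,\zeta)$. The index set changes only when $\Lambda=S$ or
$\Lambda^\perp=S'$. In {\bf(i)} this happens once. In {\bf(ii)} the two
lines coincide exactly when $(v_i,v_j)=0$, and then they give ${+}{-}$.
Otherwise one gives ${*}{0}$ and the other gives ${0}{*}$.

In {\bf(iii)} and {\bf(vii)}, one of $S$ and $S'$ is a plane. The induced
flag on $\Sigma$ then runs once through the $j$-th pencil, and Lemma
\ref{pencil} describes the type. In {\bf(vii)} the index set is constant.
In {\bf(iii)} it changes only when the line in $\Sigma_{j+1}/\Sigma_{j-1}$
is orthogonal to $v_i$. This is the line $\C v_{j+1}$, which is also the
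exceptional line in Lemma \ref{pencil}(a).

Now let $c=n$. The pencil consists of the isotropic lines $\Lambda$ in
$E=F_{n-1}^\perp/F_{n-1}$, and $\Sigma$ induces a subspace $S\subset E$. In
{\bf(iv)} and {\bf(v)}, $S$ is a line and $(J,\zeta)$ is constant. If $S$ is
isotropic, the index set changes only at $\Lambda=S$, where the entry becomes
$n$. If not, it changes at the two isotropic lines orthogonal to $S$, where
the entry becomes $n+1$.

In {\bf(vi)}, $S$ is a plane in the three-dimensional space $E$. If
$\Lambda\not\subset S$, the index set is $P$ and the induced line
$S\cap\Lambda^\perp$ is not isotropic. The symbol is then $\ga$ by Lemma
\ref{pencil}. If $\Lambda\subset S$, the induced line is $\Lambda$, and the
type is the lowered one. There are two such lines if $S$ is nondegenerate,
with entries $(n,n+2)$. Otherwise there is one, with entries $(n,n+1)$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{mainpf}

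Call $\ga$ {\em terminal} if its word consists of $a\geq0$ letters $+$
followed by letters $0$ and $*$. In type D we also allow the last letter to
be $-$, provided that the index $j$ with $p_j=n+1$ carries a loop.

\begin{lemma}\label{terminal}
In every type, $\xi_\ga=\Phi_\ga$ for terminal $\ga$.
\end{lemma}

\begin{proof}
We have $p_j=j$ for $j\leq a$, and $p_m\leq N-a$. The edges of $\zeta$ are
the sets $\{i,j\}$ with $i+j=m+a+1$, so $J$ contains $\{a+1,\dots,m\}$. The
space $L_P$ consists of the forms with $\al(\ep_i,\ep_j)=0$ for
$i+j\leq m+a$. Its general element has kernel $\C^a$ and matching $\zeta$.

Let $\Omega_J\subset\GG$ be the closure of $B_mK_J$; its points are
subspaces of $\C^a$. By the above, $W_\ga=\Omega_J\times L_P$, so that
$\kappa\psi_\ga/g_P=[\Omega_J]$. By Lemma \ref{witt} we also have
$X_\ga=\Omega_J\times\Omega_P$, where $\C^a$ is identified with $F_a$, and
$\Omega_P\subset\Gr(m,N)$ is the Schubert variety with index set $P$.

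The flags with $\Sigma_j\subset F_{p_j}$ for all $j$ form a tower $Z$ of
projective bundles, which has class $f_P$ and maps birationally onto
$\Omega_P$ \cite{KL}. On $Z$ we have $\Sigma_j=F_j$ for $j\leq a$. Hence
$f_P\,[\Omega_J]$ is the class of $\Omega_J\times Z$, which $\pi$ maps
birationally onto $X_\ga$.
\end{proof}

Assume that the type is B or C, and that no rule applies to $\ga$. A letter
$-$ can then be followed only by another $-$, and it cannot come last. So
the word contains no $-$. A letter $+$ can be preceded only by $+$, so $\ga$
is terminal.

Every rule decreases $\sum_jp_j+\dim W_\ga$. Induction on this number, using
Lemma \ref{terminal} and Proposition \ref{step}, proves (\ref{ambient}) and
hence Theorem \ref{mainthm}.

When $r=m$, the ring $\cR$ is the polynomial ring in $z$, and we have
$\kappa=1$ and $[W_\ga]=\AS_\zeta(z)$. This polynomial is divisible by
$g_P$, and is therefore $P$-admissible. The Corollary follows from
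(\ref{ambient}) by applying Proposition \ref{residue} to it.

\begin{example}\label{exC}
In type C with $N=6$ and $m=r=3$, let $P=\{3,5,6\}$ and
$\zeta=\{\{2,3\}\}$. Then $X_\ga$ is the closure of the set of $3$-planes
whose radical is a line in $F_3$. We have $D=\emptyset$, $\mu=(1,0,0)$, and
$\AS_\zeta=(z_1+z_2)(z_1+z_3)$, so in ordinary cohomology
\[
[X_\ga]=\prod_{i<j}(1-R_{ij})\,(c_{300}+c_{210}+c_{201}+c_{111})
=\s_3+\s_{21}+\s_{111}.
\]
\end{example}

\begin{remark}
The Corollary extends to degenerate forms. A space with a form of corank $k$
is isometric to $F_{N-k}$ for a suitable $V$; assume that $V$ has type B or
C. By Lemma \ref{witt}, each isometry of $F_{N-k}$ that preserves the flag
extends to $V$. So the Borel orbit closures in $\Gr(m,F_{N-k})$ are the
$X_\ga$ with $p_m\leq N-k$. The factors of $f_P$ with $b>N-k$ multiply to
the Euler class of the normal bundle of $\Gr(m,F_{N-k})$, which is not a zero
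divisor there. Cancelling them gives the same formula, with $F_{N-k}$ in
place of $V$ in $c^j_p$ and with $\mu_j-k$ in place of $\mu_j$.
\end{remark}

\section{Even Orthogonal Groups}\label{typeD}

\subsection{}\label{Ddefs}
In this section the form is symmetric and $N=2n$. We first define the terms
in Theorem \ref{Dthm}.

Let $\psi$ be $P$-admissible, and let $\cI$ be the function
(\ref{integrand}). For $j\leq\ell$, put $\cI_j=(z_j\cI)|_{z_j=0}$. Let
$\langle\,\cdot\,\rangle$ denote $\Res$ in the variables that are present,
averaged over the $\ell!$ ways to distribute the $\ell$ smallest radii among
$z_1,\dots,z_\ell$. Define
\[
H(P,\psi)=\langle\cI\rangle-\sum_{j=1}^\ell\langle\cI_j\rangle .
\]
This is a polynomial in characteristic classes. To see this, let
$\mathsf e$ be the equivariant Euler class of the orthogonal bundle
$K^\perp/K$, oriented so that $\mathsf e\,c^T_{m-r}(K^*)=t_1\cdots t_n$.
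Condition (2) shows that $\psi|_{z_j=0}$ is divisible by $y_1\cdots y_r$, and
we have
\[
y_1\cdots y_r\,\frac{f_j(0)}{s(0)}=(-1)^m\,\mathsf e\prod_{p_j<b\leq n}(-t_b).
\]
Expanding as in Proposition \ref{residue} now writes each residue as a
raising operator expression in the classes $c^i_p$. Its coefficients are
polynomials in $\mathsf e$, the $t_b$, and the Chern classes of $\Sigma/K$.

Next let $\ga$ be a symbol. For $b\leq n$, let $I_b$ be the interval of
indices $j$ with $b\leq p_j\leq\ov b$. Let $M(\ga)$ be the set of $b\leq n$
such that $w_b$ is $-$, all later letters are $+$ or $-$, and no edge of
$\zeta$ is contained in $I_b$. For $b\in M(\ga)$ with
$I_b=\{i,i+1,\dots,k\}$, put
\[
\nabla_b=\partial_i\partial_{i+1}\cdots\partial_{k-1}.
\]
For $A=\{b_1<\dots<b_q\}\subset M(\ga)$, set
$\nabla_A=\nabla_{b_1}\cdots\nabla_{b_q}$. Let $P_A$ be the index set obtained
by changing $w_b$ to $+$ for each $b\in A$.

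\subsection{}
We need two preliminary facts.

\begin{lemma}\label{Dadm}
The polynomial $\nabla_A\psi_\ga$ is $P_A$-admissible. In $\cR$ it is a
multiple, possibly zero, of $\psi_{\ga'}$ for a symbol $\ga'$ with index set
$P_A$.
\end{lemma}

\begin{proof}
We may assume that $M(\ga)$ is not empty. Let $b$ be its least element, and
put $\widehat P=P_{M(\ga)}$. Then $D(\widehat P)$ is the union of $D(P)$ with
the set of all pairs in $I_b$. It contains $D(P_A)$, and it is invariant
under the permutations of $I_b$. Since no edge lies in $I_b$, the triple
$(\widehat P,J,\zeta)$ is a symbol. Thus $\psi_\ga$ is
$\widehat P$-admissible. By the invariance, $\partial_h$ preserves both
conditions of $\widehat P$-admissibility when $h,h+1\in I_b$. This proves
the first assertion.

For these $h$, the set $L^\circ_{\widehat P}\subset L^\circ_{P_A}$ is stable
under the $h$-th minimal parabolic subgroup of $\GL_m$. The second assertion
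therefore follows from \S\ref{sweep}.
\end{proof}

\begin{prop}\label{Dresidue}
If $\psi$ is $P$-admissible, then
$\iota^*\Phi(P,\psi)=\kappa\,H(P,\psi)$.
\end{prop}

\begin{proof}
We must show that $H(P,\psi)$ restricts to (\ref{fixed}) at each fixed point.
The argument of Proposition \ref{residue} applies to any order of
$z_1,\dots,z_\ell$, with one change. For $j\leq\ell$ the denominator $2z_j$
is not cancelled, and gives an additional simple pole at $z_j=0$. After this
residue is taken, each factor $(z_h-z_j)/(z_h+z_j)$ equals $1$, so no further
poles arise.

For $Z\subset[\ell]$, let $C_Z$ be the sum of the iterated residues of $\cI$,
in the natural order, at which exactly the variables indexed by $Z$ are zero.
Thus $C_\emptyset$ is the sum (\ref{fixed}). Near a point contributing to
$C_Z$, the function $\cI$ is the product of
\[
\prod_{i<j;\ i,j\in Z}\frac{z_j-z_i}{z_j+z_i}
\]
with a function whose only poles are simple ones along hyperplanes
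$z_j=\text{const}$. In any other order, the contribution is therefore $C_Z$
times the sign of the induced ordering of $Z$. These signs average to zero
when $|Z|\geq2$, so
$\langle\cI\rangle=C_\emptyset+\sum_jC_{\{j\}}$.

Similarly, $\langle\cI_j\rangle$ is the sum over $Z\ni j$ of $C_Z$ times the
average sign of the orderings of $Z$ that begin with $j$. Summing over $j$
cancels the terms with $|Z|\geq2$ and leaves $\sum_jC_{\{j\}}$. Hence
$H(P,\psi)$ restricts to $C_\emptyset$.
\end{proof}

\subsection{}
Theorem \ref{Dthm} is now reduced to the identity $\xi_\ga=\Psi_\ga$, where
\[
\Psi_\ga=\sum_{A\subset M(\ga)}(-1)^{|A|}\,\Phi(P_A,\nabla_A\psi_\ga).
\]
We prove it by induction on $\sum_jp_j+\dim W_\ga$. If $\ga$ is terminal,
then $M(\ga)$ is empty and Lemma \ref{terminal} applies.

Suppose next that $n\in M(\ga)$, and let $p_j=n+1$. Let $\tau$ be the
isometry that exchanges $e_n$ and $e_{n+1}$. It acts on our formulas by
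changing the sign of $t_n$. We have $X_\ga=\tau X_{\ga'}$, where
$\ga'=(P_{\{n\}},J,\zeta)$. Moreover $M(\ga)=M(\ga')\cup\{n\}$ and
$\nabla_n=1$. Lowering the entry $n+1$ of an index set $P$ to $n$ multiplies
$f_P/g_P$ by $(z+t_n)/2z$, where $z$ is the corresponding variable. This
factor and its image under $\tau$ add up to $1$. For $A\subset M(\ga')$ and
$\psi=\nabla_A\psi_\ga$, we obtain
\[
\Phi(P_A,\psi)-\Phi(P_{A\cup\{n\}},\psi)=\tau\,\Phi(P_{A\cup\{n\}},\psi).
\]
Hence $\Psi_\ga=\tau\Psi_{\ga'}=\tau\xi_{\ga'}=\xi_\ga$.

In all other cases one of the rules {\bf(i)}, {\bf(ii)}, {\bf(iii)},
{\bf(vii)} applies. Indeed, if there is a letter $-$ before position $n$, a
rule applies at the last such letter. If there is none, then some $+$ is
preceded by $0$ or $*$. By Proposition \ref{step}, it suffices to prove that
\begin{equation}\label{Dstep}
\delta_c\Psi_{\ga^-}=d\,\Psi_\ga .
\end{equation}

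For $b>c+1$, the interval $I_b$ and the edges inside it are the same for
$\ga$ and $\ga^-$. So $M(\ga)$ and $M(\ga^-)$ have the same elements greater
than $c+1$. If the rule lowers at $j$, then $I_b$ contains neither $j$ nor
$j+1$, so $\nabla_b$ commutes with $\partial_j$. Suppose that all elements
of $A$ exceed $c+1$. Lemma \ref{algebra} and (\ref{lower}) then show that
$\delta_c$ sends the term of $\Psi_{\ga^-}$ indexed by $A$ to $d$ times the
corresponding term of $\Psi_\ga$.

Assume that the rule is not the replacement of ${-}{+}$ by ${+}{-}$. Then
$M(\ga)$ has no further elements, and the only possible further element of
$M(\ga^-)$ is $c+1$. By Lemma \ref{Dadm}, a term with $c+1\in A$ is a multiple
of some $\Phi_{\ga'}$, where the letters of $\ga'$ in positions $c$ and $c+1$
are ${0}{+}$, ${*}{+}$, or ${-}{+}$. By Proposition \ref{step}, this term
lies in the image of $\delta_c$. Since $\delta_c^2=0$, equation (\ref{Dstep})
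holds.

Finally, assume that the rule replaces ${-}{+}$ by ${+}{-}$. Then $d=1$ and
$\psi_{\ga^-}=\psi_\ga$. The intervals $I_b$ for $b\leq c$ also agree for the
two symbols. Write $I_c=\{i,\dots,k\}$. For $\ga^-$ we have $p_i=c$ and
$I_{c+1}=\{i+1,\dots,k\}$, and no edge inside $I_c$ contains $i$. It follows
that $M(\ga)$ is obtained from $M(\ga^-)$ by replacing $c+1$ with $c$, if
$c+1$ occurs. The terms with $c+1\notin A$ correspond under $\delta_c$ by
Lemma \ref{algebra}(a).

Let $c+1\in A$, and let $b_1<\dots<b_q$ be the elements of $A$ less than $c$.
The index set of this term has the letters ${+}{+}$ in positions $c$ and
$c+1$, and its entry $c$ has index $i+q$. By Lemma \ref{algebra}(a) and (c),
the operator $\delta_c$ keeps this index set and applies $\partial_{i+q}$ to
the polynomial. The braid relations give
$\partial_{h+1}\nabla_b=\nabla_b\partial_h$ whenever $h,h+2\in I_b$. Since
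$k>i$ and $I_{b_a}\supset\{i,\dots,k+q-a+1\}$, we obtain
\[
\partial_{i+q}\,\nabla_{b_1}\cdots\nabla_{b_q}\,
(\partial_{i+1}\cdots\partial_{k-1})
=\nabla_{b_1}\cdots\nabla_{b_q}\,(\partial_i\partial_{i+1}\cdots\partial_{k-1}).
\]
The operators in parentheses are $\nabla_{c+1}$ for $\ga^-$ and $\nabla_c$ for
$\ga$. The result is thus the term of $\Psi_\ga$ indexed by
$(A\ssm\{c+1\})\cup\{c\}$. This proves (\ref{Dstep}) and Theorem \ref{Dthm}.

\begin{example}
Take the symbol of Example \ref{exC}, now in type D. Its word is
${-}{-}{+}$, and $M(\ga)=\{2\}$. We have $P_{\{2\}}=\{2,3,6\}$,
$\nabla_2=\partial_1$, and $\AS_\zeta=4z_1z_2(z_1+z_2)(z_1+z_3)$. In
$\HH^*(\Gr(3,6))$ the two terms give
\[
[X_\ga]=2(\s_{31}+\s_{22}+\s_{211})-\s_{22}.
\]
So the correction is needed even when $n+1\notin P$.
\end{example}

\section{Structure Sheaves}\label{Ksec}

\subsection{}
In this section the form is skew-symmetric. We use the following theorem of
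Brion \cite{B2}. Suppose that a homogeneous space for $G=\Sp(V)$ has finitely
many $B$-orbits. Suppose also that $G_c\times^BY\to G_cY$ is birational for
every $B$-orbit closure $Y$ and every $c$ with $G_cY\neq Y$. Then all
$B$-orbit closures in this space have rational singularities.

\begin{lemma}\label{rational}
The varieties $X_\ga$, $W_\ga$, and $M_\zeta$ have rational singularities.
\end{lemma}

\begin{proof}
We first check the birationality condition on every $X(m,r)$. It says that,
along a pencil, no symbol other than the general one occurs twice. We use the
subspaces $S$ and $S'$ from the proof of Proposition \ref{step}; when $c=n$
there is only $S$.

If one of these subspaces is a line, the general symbol is covered by rules
{\bf(i)}--{\bf(iv)}, and the claim was shown in that proof. If they all
vanish, the symbol is constant. If they are all planes, the indices concerned
are matched among themselves by the edges required in Definition
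\ref{symboldef}, and the symbol is again constant. In the remaining case one
is a plane and the other is zero. Then $P$ is constant, and the flag in
$\Sigma$ runs through the $j$-th pencil for some $j$. If $\{j,j+1\}$ is an
edge, or if both indices are unmatched, then $\zeta$ is constant and $J$
changes at most once. Otherwise Lemma \ref{pencil}(a) applies, after
interchanging $j$ and $j+1$ if necessary.

Next we pass to a homogeneous space. Let $\dim E=r$, and give
$V'=E\oplus V\oplus E^*$ its natural symplectic form. Choose an isotropic flag
in $V'$ containing the spaces $E\oplus F_b$. In the variety $X(m+r,2r)$ for
$V'$, let $\mathcal U$ be the locally closed set where
\[
K'\subset E^\perp,\qquad\Sigma'\cap E=0,\qquad\Sigma'+E^\perp=V'.
\]
Taking the images of $K'$ and $\Sigma'\cap E^\perp$ in $V=E^\perp/E$ defines a
map $\mathcal U\to X$. It is a composition of two affine bundles. One first
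chooses $\Sigma'\cap E^\perp$ as the graph $\Gamma$ of a linear map
$\Sigma\to E$, which determines $K'$. One then chooses a splitting of the
surjection $K'^\perp/\Gamma\to E^*$.

The open set where $K'=\Sigma'\cap\Sigma'^\perp$ meets every fiber: take a map
$\Sigma\to E$ with kernel $K$, and let $\Sigma'=\Gamma\oplus E^*$. This open
set lies in the open $\Sp(V')$-orbit of $X(m+r,2r)$. The inverse image of
$X_\ga$ in it is irreducible, locally closed, and stable under the Borel
subgroup of $\Sp(V')$. It is therefore open in a Borel orbit closure, and has
rational singularities by Brion's theorem. It maps smoothly onto $X_\ga$, so
the same is true of $X_\ga$.

Finally, take $N=2m$ and $P=\{m+1,\dots,2m\}$, so that every $(P,J,\zeta)$ is
a symbol. In suitable coordinates, the Schubert cell of $P$ is the space of
$m\times m$ matrices $A$, and the Gram matrix is $A-A^t$. Hence an open subset
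of $X_\ga$ is the product of $W_\ga$ with an affine space. The varieties
$M_\zeta$ are the $W_\ga$ with $r=m$.
\end{proof}

\subsection{}
We now prove Theorem \ref{Kthm} by repeating the proof of Theorem
\ref{mainthm} with $\cR=K_{B_m}(\GG)$. In all Euler classes and localization
formulas, and in condition (2), sums and differences are replaced by $\oplus$
and $\ominus$. The operators of \S\ref{sweep} become
\[
\delta_c\,\xi=\frac{\xi}{t_c\ominus t_{c+1}}+\frac{s_c\,\xi}{t_{c+1}\ominus t_c},
\]
and similarly for $\partial_j$.

Fundamental classes were pushed forward in Lemma \ref{classW}, equation
(\ref{lower}), Proposition \ref{step}, and Lemma \ref{terminal}. In type C,
each map involved is proper and birational onto its image. Its source and
image have rational singularities, by Lemma \ref{rational} and the
corresponding fact for Schubert varieties. So the same push-forward
identities hold for structure sheaves, with $d=1$.

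The proof of Lemma \ref{admissible} is unchanged. Parts (a) and (c) of Lemma
\ref{algebra} use only the identities
\begin{gather*}
\delta_c(z\ominus t_{c+1})=\delta_c(z\ominus t_{\ov c})=1,\qquad
\partial_j(z_j\ominus t_p)=1,\\
\delta_c\big((z\ominus t_{c+1})(z'\ominus t_{\ov c})\big)=z\oplus z'
\qquad(c<n).
\end{gather*}
To verify them, put $\theta_b=1-t_b$. Then $\theta_{\ov b}=\theta_b^{-1}$ and
$z\ominus t_b=1-(1-z)/\theta_b$, and $\delta_c$ sends $1$, $\theta_c$,
$\theta_{c+1}^{-1}$, $\theta_c/\theta_{c+1}$ to $1,0,0,-1$, respectively. The
computation for $\partial_j$ is the same. The induction of \S\ref{mainpf}
therefore gives $\iota_*[\cO_{X_\ga}]=\Phi(P,\psi^K_\ga)$. It follows that
$[\cO_{X_\ga}]$ restricts at each fixed point to the $K$-theoretic form of the
sum (\ref{fixed}).

It remains to evaluate the residue in Theorem \ref{Kthm} at a fixed point. Our
choice of radii puts the point $z_j=1$, and the zero of $z_j\oplus z_h$ for
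$h>j$, outside the $j$-th circle. We have $z\oplus t_b=z\ominus t_{\ov b}$, and
the function $1/((1-z)(z\ominus x))$ has residue $1$ at $z=x$. The
cancellations in the proof of Proposition \ref{residue} are thus unchanged,
and the residue is the same sum. Since $K_T(X)$ is a free module over the
representation ring of $T$, restriction to the fixed points is injective on
its completion. This proves Theorem \ref{Kthm}.

\end{document}
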